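\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}

\title{An elementary construction of irregular elliptic surfaces\\
of degree $12$ in $\mathbb P^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\EE{\mathcal E}
\def\II{\mathcal I}
\def\OO{\mathcal O}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\section{Introduction}
This note gives a short proof of the theorem of Abo and
Ranestad~\cite[Theorem~3.1]{ar} that $\P^4$ contains smooth minimal
properly elliptic surfaces of degree~$12$, sectional genus~$13$,
geometric genus~$3$ and irregularity~$1$.
By Ellingsrud and Peskine~\cite{ep}, the smooth surfaces in $\P^4$ that
are not of general type fall into finitely many families, and irregular
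examples are scarce. Apart from pull-backs under finite self-maps of
$\P^4$, those found before~\cite{ar} were quintic scrolls and conic
bundles over elliptic curves~\cite{ads}, and abelian and bielliptic
surfaces of degrees $10$ and $15$ (see \cite{hm,adhpr}).

Abo and Ranestad give two proofs, and we know of no other.
In the first, the ideal sheaf is the cohomology of a monad, and
smoothness is verified with {\it Macaulay~$2$}.
In the second, the surface is reached by two successive links, of types
$(4,4)$ and $(5,5)$. That argument depends on the study of surfaces of
degree~$10$ in~\cite{pr} and on a check in an example from~\cite{abo}.

Here the surface is constructed first and embedded afterwards.
We define it by two quadratic equations in a $\P^3$-bundle over a plane
cubic curve, so that Bertini's theorem gives smoothness and adjunction
gives the canonical class. To see that the natural map to $\P^4$ is an
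embedding, we only have to observe that one $4\times3$ matrix has rank at
least~$2$ everywhere. The proof uses no monads, liaison or machine
computation, and no result of~\cite{ar}. It also shows that every
elliptic curve occurs as the base of the fibration.

Two of the ingredients are borrowed. Placing a fibred surface in the
bundle formed by the linear spans of its fibres is a standard device;
for plane curve fibrations in $\P^4$ see~\cite{ranestad}.
The two sections that enter our equations are adapted from the
classical generators of the cubic algebra of a binary cubic
form~\cite{df,miranda}, as explained in Remark~\ref{rem:triple}.

\section{Preliminaries}
We work over $\C$. This section fixes the notation and states the
textbook facts on which the proof rests.

\subsection{Notation and numerical formulas}
For a smooth surface $X\subset\P^4$ we write $H$ for the hyperplane class,
$K$ for the canonical class, $d=H^2$ for the degree and $\pi$ for the
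sectional genus, and we put $\chi=\chi(\OO_X)=1-q+p_g$. We shall use
adjunction for a hyperplane section,
\begin{equation}\label{eq:adjunction}
  2\pi-2=d+H\cdot K,
\end{equation}
and the double point formula \cite[Appendix~A, 4.1.3]{hartshorne},
\begin{equation}\label{eq:double}
  d^2-10d-5H\cdot K-2K^2+12\chi=0.
\end{equation}

\subsection{Smoothness and embeddings}
\begin{prop}[Bertini, {\cite[III.10.9]{hartshorne}}]\label{prop:bertini}
A general member of a base point free linear system on a smooth
projective variety, possibly disconnected, is a smooth divisor or is empty.
\end{prop}

\begin{prop}[{\cite[II.7.3]{hartshorne}}]\label{prop:embedding}
A morphism from a projective variety to $\P^n$ is a closed embedding
if it is injective on points and on Zariski tangent spaces.
\end{prop}

\noindent
The kernel of the differential is the tangent space of the
scheme-theoretic fibre. So Proposition~\ref{prop:embedding} applies when
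every non-empty fibre is a single reduced point.

\section{A projective bundle construction}
We begin with the idea. A surface with the required invariants has
$\chi=3$ and $H\cdot K=12$. If it is fibred over an elliptic curve without
multiple fibres, then $K$ is the class of three fibres, so the fibres are
quartic curves. We therefore take a family of hyperplanes parametrized
by a plane cubic, and intersect two quadrics in each hyperplane.
These hyperplanes cover $\P^4$ three times, so two fixed quadrics
$q_1,q_2$ would only produce a triple cover of the surface $V(q_1,q_2)$.
We shall separate the three sheets by subtracting correction terms
$s_1,s_2$ from $q_1,q_2$.

\vspace{3mm}
\noindent
{\bf Construction:}\ \
Fix $\lambda\in\C$ with $\lambda^3\neq-27$, and let $B\subset\P^2$ be the
smooth cubic
\[
  u_0^3+u_1^3+u_2^3+\lambda u_0u_1u_2=0 .
\]
Every elliptic curve can be written in this Hesse form; for existence
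alone one may take $\lambda=0$. With coordinates $x_0,\dots,x_4$ on $\P^4$,
put
\[
  Y=\{(x,u)\in\P^4\times B \mid x_0u_0+x_1u_1+x_2u_2=0\}.
\]
This is a $\P^3$-bundle over $B$, hence a smooth irreducible fourfold.
On $\P^4\times B$ and its subvarieties, $H$ and $A$ denote the pull-backs
of the hyperplane classes of $\P^4$ and $\P^2$.

Consider the rational sections
\begin{equation}\label{eq:sections}
  s_1=\frac{x_2^2u_0+x_0^2u_2}{u_1},\qquad
  s_2=\frac{x_1^2u_0+x_0^2u_1}{u_2}
\end{equation}
of $\OO_Y(2H)$. They satisfy
\begin{equation}\label{eq:relation}
  (2x_1x_2+\lambda x_0^2)u_0+s_2u_1+s_1u_2=0 .
\end{equation}
Indeed, $u_1u_2$ times the left hand side is
\[
  u_0(x_1u_1+x_2u_2)^2+x_0^2(u_1^3+u_2^3+\lambda u_0u_1u_2),
\]
and on $Y$ this equals $u_0(x_0u_0)^2-x_0^2u_0^3=0$.

It follows that $s_1$ and $s_2$ have no poles. Where $u_1\neq0$, the
section $s_1$ is regular by~(\ref{eq:sections}), and then $s_2$ is regular
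by~(\ref{eq:relation}). Where $u_2\ne0$ the same holds with the indices
exchanged. These two open sets cover $Y$, because $(1:0:0)\notin B$.

Now choose general quadratic forms $q_1,q_2\in\C[x_0,\dots,x_4]$.
In particular they have no common zero on the line $L=V(x_0,x_1,x_2)$.
Define
\[
  X=V(q_1-s_1,\;q_2-s_2)\subset Y,
\]
and let $p:X\to\P^4$ and $f:X\to B$ be the projections.

\begin{thm}\label{th:main}
The scheme $X$ is a smooth, minimal, properly elliptic surface with
elliptic fibration $f$, and $p$ embeds it in $\P^4$ with
\[
  d=12,\qquad \pi=13,\qquad p_g=3,\qquad q=1.
\]
\end{thm}

\begin{proof}
We first show that $X$ is a smooth surface. The sections $Q-ts_i$ of
$\OO_Y(2H)$, with $Q$ a quadratic form in $x$ and $t\in\C$, define a
linear system without base points, since those with $t=0$ already do.
A general member has $t\neq0$ and can be scaled to have $t=1$.
Applying Proposition~\ref{prop:bertini} twice, we see that $X$ is smooth
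of dimension~$2$ at each of its points. Every fibre of $f$ is the zero
locus of two quadratic forms on $\P^3$, so it is non-empty and connected.
Hence $X$ is non-empty and connected, and $f_*\OO_X=\OO_B$. By generic
smoothness, the general fibre is a smooth complete intersection of two
quadrics in $\P^3$, and thus a curve of genus one.

Next we show that $p$ is an embedding. On $X$ we have $s_i=q_i$. So the
equation of $Y$, the two formulas~(\ref{eq:sections}) and the
relation~(\ref{eq:relation}) give four equations, linear in $u$, that
hold on $X$:
\begin{equation}\label{eq:matrix}
  M(x)\begin{pmatrix}u_0\\u_1\\u_2\end{pmatrix}=0,
  \qquad\text{where}\quad
  M=\begin{pmatrix}
     x_0 & x_1 & x_2\\
     x_2^2 & -q_1 & x_0^2\\
     x_1^2 & x_0^2 & -q_2\\
     2x_1x_2+\lambda x_0^2 & q_2 & q_1
    \end{pmatrix}.
\end{equation}

\begin{lem}\label{lem:rank}
The matrix $M(x)$ has rank at least $2$ for every $x\in\P^4$.
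\end{lem}
\begin{proof}
On $L$, two of the $2\times2$ minors of the last two columns are $-q_1^2$
and $q_2^2$, and these have no common zero there.

Suppose that $x\notin L$ and that $M(x)$ has rank at most $1$. Then the
first row is non-zero, and the others are multiples of it. If $x_0=0$, the
whole first column vanishes, so $x_1=x_2=0$, contrary to $x\notin L$.
We may therefore take $x_0=1$. Each row is now its own first entry times
$(1,x_1,x_2)$. The second row gives $x_2^3=1$ and $q_1=-x_1x_2^2$, the
third gives $x_1^3=1$, and the fourth gives $q_1=(2x_1x_2+\lambda)x_2$.
Comparing the two values of $q_1$, we find $\lambda=-3x_1x_2$. Thus
$\lambda^3=-27$, which was excluded.
\end{proof}

By~(\ref{eq:matrix}), the scheme-theoretic fibre $p^{-1}(x)$ is a closed
subscheme of the linear subspace $\{M(x)u=0\}$ of $\P^2$. By
Lemma~\ref{lem:rank}, this subspace is empty or a single reduced point.
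So $p$ is a closed embedding by Proposition~\ref{prop:embedding}.

It remains to compute the invariants. The fivefold $\P^4\times B$ has
canonical class $-5H$, and on it $H^5=0$, $A^2=0$ and $H^4A=3$.
The divisor $Y$ has class $H+A$, and $X$ is cut out in $Y$ by two divisors
of class $2H$. Adjunction gives
\[
  K=\bigl(-5H+(H+A)+2H+2H\bigr)|_X=A|_X,
  \qquad\text{that is,}\qquad \omega_X\simeq f^*\OO_B(1).
\]
Thus $K$ is nef, so $X$ is minimal, and $K^2=0$. Moreover
$h^0(X,mK)=h^0(B,\OO_B(m))=3m$ for $m\geq1$. Hence $p_g=3$, and $X$ has
Kodaira dimension~$1$, that is, $X$ is properly elliptic.
The class of $X$ in $\P^4\times B$ is $4H^2(H+A)$, so
\[
  d=4H^4(H+A)=12,\qquad H\cdot K=4H^3A(H+A)=12 .
\]
Now (\ref{eq:adjunction}) gives $\pi=13$, and (\ref{eq:double}) reads
$144-120-60+12\chi=0$. Therefore $\chi=3$ and $q=1$.
\end{proof}

The following remarks are not needed for the theorem.

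\begin{rem}\label{rem:triple}
The sections $s_1,s_2$ do not involve $x_3,x_4$. They come from the
elliptic ruled surface
\[
  \Sigma=\{x_0u_0+x_1u_1+x_2u_2=0\}\subset\P^2\times B,
\]
the classical triple plane branched along the dual sextic of $B$.
On the chart $x_0=1$, eliminating $u_0$ turns the equation of $B$ into a
binary cubic $\alpha u_1^3+\dots+\delta u_2^3$ with $\alpha=1-x_1^3$ and
$\delta=1-x_2^3$, and
\[
  s_1=\delta\,\frac{u_2}{u_1}-x_1x_2^2,\qquad
  s_2=\alpha\,\frac{u_1}{u_2}-x_1^2x_2 .
\]
Up to signs and the addition of functions on the base, these are the usual
generators of the algebra attached to a binary cubic \cite{df,miranda}.
This explains why they separate the three sheets.
\end{rem}

\begin{rem}
The surfaces of~\cite{ar} were discovered through a vector bundle of rank
three with Chern classes $(5,12,12)$, and such a bundle can be recovered
from $X$. The sections $u_1,u_2$ generate $\omega_X$. By the Serre
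correspondence~\cite{okonek} they define an extension
\[
  0\rightarrow 2\OO_{\P^4}\rightarrow\EE\rightarrow\II_X(5)\rightarrow0
\]
with $\EE$ locally free. Hence $X$ is the dependency locus of two sections
of $\EE$, and $c_1=5$, $c_2=12$. Dualizing gives an exact sequence
$\EE^\vee\to2\OO_{\P^4}\to\omega_X\to0$ whose second map is $(u_1,u_2)$.
So the zero scheme of the first section is the canonical curve $u_2=0$
on $X$, and $c_3=H\cdot K=12$.
\end{rem}

\begin{rem}
By~(\ref{eq:sections}), the sections $s_1,s_2$ vanish on $L\times B$, and
$x_1s_1+x_2s_2$ vanishes on $Y\cap V(x_0)$. Hence $X$ is disjoint from $L$,
and its hyperplane section $x_0=0$ lies on the cubic surface
$V(x_0,\,x_1q_1+x_2q_2)$, which contains $L$. A line and a cubic surface
in this position are the starting point of the liaison construction
in~\cite[\S4]{ar}. We make no claim that every surface with the invariants
of Theorem~\ref{th:main} arises from the construction above.
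\end{rem}

\begin{thebibliography}{99}

\bibitem{abo} H.~Abo,
{\it Rank two and rank three vector bundles on the projective fourspace},
Dissertation, Saarbr\"ucken, 2002.

\bibitem{ads} H.~Abo, W.~Decker and N.~Sasakura,
{\it An elliptic conic bundle in $\P^4$ arising from a stable rank-$3$
vector bundle}, Math. Z. {\bf 229} (1998), 725--741.

\bibitem{ar} H.~Abo and K.~Ranestad,
{\it Irregular elliptic surfaces of degree $12$ in the projective
fourspace}, arXiv:math/0210317; Math. Nachr. {\bf 278} (2005), 511--524.
Numbering refers to the 2002 preprint.

\bibitem{adhpr} A.~Aure, W.~Decker, K.~Hulek, S.~Popescu and K.~Ranestad,
{\it Syzygies of abelian and bielliptic surfaces in $\P^4$},
Internat. J. Math. {\bf 8} (1997), 849--919.

\bibitem{df} B.~N.~Delone and D.~K.~Faddeev,
{\it The theory of irrationalities of the third degree},
Transl. Math. Monographs {\bf 10}, Amer. Math. Soc., 1964.

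\bibitem{ep} G.~Ellingsrud and C.~Peskine,
{\it Sur les surfaces lisses de $\P_4$},
Invent. Math. {\bf 95} (1989), 1--11.

\bibitem{hartshorne} R.~Hartshorne,
{\it Algebraic geometry}, Grad. Texts in Math. {\bf 52}, Springer, 1977.

\bibitem{hm} G.~Horrocks and D.~Mumford,
{\it A rank $2$ vector bundle on $\P^4$ with $15{,}000$ symmetries},
Topology {\bf 12} (1973), 63--81.

\bibitem{miranda} R.~Miranda,
{\it Triple covers in algebraic geometry},
Amer. J. Math. {\bf 107} (1985), 1123--1158.

\bibitem{okonek} C.~Okonek,
{\it Reflexive Garben auf $\P^4$},
Math. Ann. {\bf 260} (1982), 211--237.

\bibitem{pr} S.~Popescu and K.~Ranestad,
{\it Surfaces of degree $10$ in the projective fourspace via linear
systems and linkage}, J. Algebraic Geom. {\bf 5} (1996), 13--76.

\bibitem{ranestad} K.~Ranestad,
{\it On smooth plane curve fibrations in $\P^4$},
in: Geometry of complex projective varieties (Cetraro, 1990),
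Mediterranean Press, 1993.

\end{thebibliography}

\end{document}
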